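\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Un}{{\rm U}}
\newcommand{\As}{{\rm As}}
\newcommand{\CT}{{\rm CT}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Riemann Hypothesis and multiplicity one]{Riemann Hypothesis and multiplicity one \\ for all unitary groups over function fields}
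\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the unitary group of any hermitian space over a global function field of any characteristic. We extend Lomel\'i's theorems on base change, the Ramanujan Conjecture and the Riemann Hypothesis from globally generic representations to every cuspidal representation having one generic unramified component at a split place, and we show that this condition is necessary. We then prove that each of these representations occurs with multiplicity one.
\end{abstract}

\maketitle

\section*{Introduction}

We study cuspidal automorphic representations of unitary groups over function fields which need not be generic. Let $E/F$ be a separable quadratic extension of global fields of characteristic $p$, and let $W$ be a hermitian space of dimension $N$ over $E$. The group $\Un(W)$ need not be quasi-split, and every $p$ is allowed, including $p=2$.

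Our starting point is the work of Lomel\'i \cite{Lom}. For globally generic representations of the quasi-split group, he obtains stable base change, the Ramanujan Conjecture, and the Riemann Hypothesis for the $L$-functions of pairs. For non-generic representations he defines local factors under the tempered $L$-packet conjecture.

Over function fields, temperedness at unramified places was proved under local hypotheses by Sawin and Templier \cite{ST} and by Ciubotaru and Harris \cite{CH}. The recent preprints \cite{OA1, OA2} treat unramified places for split semisimple groups, and all places for globally generic representations of split adjoint exceptional groups. Gaitsgory, V.~Lafforgue and Raskin \cite{GLR} treat everywhere unramified forms. Over number fields, multiplicities for unitary groups are obtained from the stable trace formula \cite{Mok, KMSW}. We use no trace formula.

Our results are as follows. We define local factors for all irreducible representations, with no hypothesis. Theorem~\ref{main} shows that the resulting functions $L(s,\pi_1 \times \pi_2)$ are rational and satisfy a functional equation for all cuspidal $\pi_1$ and $\pi_2$. It also shows that three conditions on a cuspidal representation $\pi$ of $\Un(W)$ are equivalent: $\pi_v$ is unramified and generic at one split place; $\pi_v$ is tempered at every place; the Riemann Hypothesis holds for all twists of $\pi$ by unitary Hecke characters. We call such a $\pi$ \emph{tempered}. The Riemann Hypothesis holds for every pair of tempered representations, and there is a strong base change
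\begin{equation*}
   \left\{ \begin{array}{c} \text{tempered cuspidal} \\ \text{representations of } \Un(W)(\A_F) \end{array} \right\}
   \stackrel{\rm BC}{\longrightarrow}
   \left\{ \begin{array}{c} \Pi_1 \boxplus \cdots \boxplus \Pi_d \text{ on } \GL_N(\A_E), \text{ with } \Pi_i \\ \text{cuspidal, distinct, conjugate self-dual} \end{array} \right\}.
\end{equation*}
Most of our work goes into Theorem~\ref{multone}: \emph{every tempered cuspidal representation of $\Un(W)(\A_F)$ occurs with multiplicity one in the space of automorphic forms}. Even for a globally generic $\pi$, this does not follow from uniqueness of Whittaker models, which does not exclude a second copy of $\pi$ with vanishing Whittaker coefficient. We do not determine which members of a global packet are automorphic, nor the multiplicities of general non-tempered representations.

In \S~\ref{sec:par} we recall the parameters of L.~Lafforgue, V.~Lafforgue and Genestier-Lafforgue, and define local factors. In \S~\ref{sec:int} we compute some poles of intertwining operators. These are used in \S~\ref{sec:ram} to prove temperedness. As in the method of Kim \cite{Kim} (see also \cite{dCL}), a non-tempered local component forces zeros on twisted $L$-functions. Here the zeros may lie at the central point, where the Riemann Hypothesis allows them. We rule them out by twisting with high symmetric powers of an elliptic curve and applying the explicit formula, in the manner of \cite{Bru}.

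In \S~\ref{sec:des} we develop, in every characteristic, the part of the descent method of Ginzburg, Rallis and Soudry \cite{GRS} that we need. We exchange roots by deforming a grading, following Gomez, Gourevitch and Sahi \cite{GGS}. The idea that two descents undo one residue is due to Ginzburg, Jiang and Soudry \cite{GJS}, for symplectic and metaplectic groups.

In \S~\ref{sec:res} we choose a cuspidal $\pi'$ in $N-1$ variables that has a non-zero period against $\pi$, and we build two residual representations from $\pi$ and the base change of $\pi'$. The period computation follows Ginzburg, Jiang and Rallis \cite{GJR} and Ichino and Yamana \cite{IY}, and the descent of the first residual representation is the twisted descent of Jiang and Zhang \cite{JZ}. The descent of the second one contains a Langlands quotient that depends only on $\pi'$ and ${\rm BC}(\pi)$. We show that this quotient has at most one automorphic realization, since a second one would give an Eisenstein series an impossible pole; compare M\oe glin \cite{Moe}. In \S~\ref{sec:main} we recover the space of $\pi$ from this realization, and multiplicity one follows by induction on $N$.

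\section{The unitary groups and extended local factors}\label{sec:par}

\subsection{Notation} We write $\A = \A_F$ and $[H] = H(F) \backslash H(\A)$, and we fix a non-trivial character $\psi$ of $F \backslash \A$. Let $q$ be the order of the constant field of $E$. Hermitian spaces are non-degenerate. A cuspidal representation is an irreducible space of cusp forms. For a unitary group, cusp forms have compact support.

The letter $v$ denotes a place of $F$, and $w$ a place of $E$ above it. If $v$ is split, then $\Un(W)(F_v) = \GL(W \otimes_E E_w)$, and we write $\pi_w$ for $\pi_v$ viewed on this group. Let $\nu = |\det|$ on general linear groups over $E$, and put $\tau^* = \tilde{\tau}^\theta$, where $\theta$ generates ${\rm Gal}(E/F)$. We use $\times$ and $\rtimes$ for normalized parabolic induction. At a split place, $\tau \rtimes \pi$ is $\tau_w \times \pi_w \times (\tau^*)_w$.

If $V = X \oplus V'' \oplus X^\vee$, with $X$, $X^\vee$ dual isotropic subspaces orthogonal to $V''$, the stabilizer $P$ of $X$ has Levi subgroup $\GL(X) \times \Un(V'')$. For a space $\cV$ of automorphic forms on $\Un(V)$, we let $\CT_X(\cV)$ be the space of restrictions to this Levi subgroup of the normalized constant terms $\delta_P^{-1/2}\varphi_P$, $\varphi \in \cV$.

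\subsection{Parameters} Fix $\ell \neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell \cong \mathbb{C}$. By \emph{pure} we mean pure of weight $0$ for this isomorphism. We use the following results.

\begin{itemize}
\item[(P1)] Cuspidal representations of $\GL_n(\A_E)$ correspond to irreducible $n$-dimensional $\ell$-adic representations of the Weil group $\mathcal{W}_E$, compatibly with the local correspondence at every place. The unitary ones correspond to the pure ones, and are tempered everywhere \cite{LL}. We use the same letter for both objects. The $L$-function of a pure semisimple representation is rational and has a functional equation. Its zeros lie on $\Re(s) = 1/2$. Its only possible pole with $s>0$ real is $s=1$, of order the multiplicity of the trivial representation \cite{De}. Omitting finitely many factors changes no zero or pole in $\Re(s)>0$.

\item[(P2)] A cuspidal representation $\pi$ of $\Un(W)(\A)$ has a semisimple parameter matching its Satake parameters almost everywhere \cite[\S~12]{VL}. Its restriction $\sigma_\pi$ to $\mathcal{W}_E$ has dimension $N$ and is conjugate self-dual of sign $(-1)^{N-1}$. An irreducible $\rho \cong \rho^*$ is pure, and it has sign $\epsilon$ if and only if the Asai $L$-function $L(s,\rho,\As^\epsilon)$ has a pole at $s=1$; the pole is then simple. For signs, see \cite[\S\S~3, 7, 8]{GGP}. The places of $E$ that are split over $F$ have density one, so they determine $\sigma_\pi$.

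\item[(P3)] Every irreducible smooth representation $\pi_v$ of $\Un(W)(F_v)$ has a semisimple parameter \cite{GL}. Let $\sigma_{\pi_v}$ be its restriction to $\mathcal{W}_{E_w}$. It is compatible with parabolic induction, and at split places it is the semisimplification of the usual parameter. For cuspidal $\pi$, it is the semisimplification of the restriction of $\sigma_\pi$.
\end{itemize}

\subsection{Local base change} A tempered Weil-Deligne representation is determined by its semisimplification. The next result is due to Gan, Harris and Sawin, with Beuzart-Plessis \cite{GHS}. We include a short proof, valid for unitary groups and every $p$.

\begin{proposition}\label{completion}
If $\pi_0$ is a tempered representation of $\Un(W)(F_v)$, then $\sigma_{\pi_0}$ is the semisimplification of a tempered Weil-Deligne representation $\phi_{\pi_0}$. Moreover $\phi_{\tilde{\pi}_0}$ is dual to $\phi_{\pi_0}$.
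\end{proposition}
\begin{proof}
Take a split place $u \neq v$ and a non-zero test function $f_u$ in a supercuspidal Bernstein component of $\GL_N(F_u)$. Let $f = f_v \otimes f_u \otimes 1_K$, with $f_v$ arbitrary and $K$ compact open. The Poincar\'e series $\sum_\gamma f(\gamma g)$ is a finite sum of forms in cuspidal representations $\pi$ with $\pi_u$ supercuspidal. For these, $\sigma_\pi$ is irreducible, hence pure. So the assertions hold for $\sigma_{\pi_v}$ and $\sigma_{\tilde{\pi}_v}$, by (P1)--(P3).

Fix a compact subset of $\Un(W)(F_v)$. For small $K$, the diagonal matrix coefficient of the Poincar\'e series is, on this subset, a positive multiple of that of $f_v$. Hence the regular representation is weakly contained in the family of these $\pi_v$, and $\pi_0$ is a limit of members of the family. Their characters on the Bernstein center converge, and so do their semisimple parameters. Finally, the tempered parameters with a given restriction to inertia form finitely many compact families.
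\end{proof}

For any irreducible $\pi_v$, we define $\phi_{\pi_v}$ from the tempered case through the Langlands classification. Its semisimplification is $\sigma_{\pi_v}$. We let ${\rm BC}(\pi_v)$ be the representation of $\GL_N(E_v)$ with parameter $\phi_{\pi_v}$.

\begin{definition}\label{factors}
Let $\pi_{1,v}$ and $\pi_{2,v}$ be irreducible smooth representations of unitary groups over $F_v$ or of general linear groups over $E_v$. The $\gamma$-factor, $L$-function and root number of $\pi_{1,v} \times \pi_{2,v}$ are the products, over $w \mid v$, of those of $\phi_{\pi_{1,v}} \otimes \phi_{\pi_{2,v}}$. Global factors are the products of the local ones.
\end{definition}

\begin{remark}
For generic tempered representations these are the factors of \cite{Lom}. Indeed, the lift constructed there has semisimple parameter $\sigma_{\pi_v}$. For supercuspidals this follows from {\rm (P3)}, since the lift is a component of a global lift \cite[Propositions~4.5 and 5.1]{Lom}, and in general it follows by parabolic induction. The lift is tempered by \cite[Theorem~5.4]{Lom}, so it is ${\rm BC}(\pi_v)$.
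\end{remark}

\section{Intertwining operators and their poles}\label{sec:int}

\subsection{Local facts} For the Langlands classification see \cite[XI.2]{BW}. Write $\lambda(L)$ for the dominant real exponent of an irreducible representation $L$, and $\leq$ for the dominance order.

\begin{itemize}
\item[(L1)] The long intertwining operator of a standard module converges. Its image $L$ is the unique irreducible quotient of its source and the unique irreducible subrepresentation of its target. The representation $L$ occurs once in the standard module, and every other constituent has strictly smaller exponent.
\item[(L2)] If a unitary $L$ embeds in a representation induced from tempered data twisted by a real exponent $-\mu$, not necessarily antidominant, then $\mu \leq \lambda(L)$.
\item[(L3)] Parabolic induction of irreducible unitary representations of general linear groups is irreducible. The real exponents of a unitary unramified representation of $\GL_n$ form a union of strings $\{c - \frac{b-1}{2}, \ldots, c+\frac{b-1}{2}\}$ with step one and $|c|<1/2$. If the representation is generic, every string has length $b=1$ \cite{Ta}.
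\end{itemize}

\subsection{Eisenstein series} Our reference is \cite{MW}, which covers function fields. Let $\rho$, $\rho'$ be unitary cuspidal representations of general linear groups, and let $\pi$ be cuspidal on a unitary group in $N$ variables. The global intertwining operators on $\rho\nu^s \times \rho'$ and on $\rho\nu^s \rtimes \pi$ are the products of the local operators at the places of a large finite set $S$ with the scalars
\begin{align*}
   c(s,\rho,\rho') &= \frac{L^S(s,\rho \otimes \tilde{\rho}')}{L^S(1+s,\rho \otimes \tilde{\rho}')}, \\
   c(s,\rho,\pi) &= \frac{L^S(s,\rho \otimes \tilde{\sigma}_\pi) \, L^S(2s,\rho,\As^{(-1)^N})}{L^S(1+s,\rho \otimes \tilde{\sigma}_\pi) \, L^S(1+2s,\rho,\As^{(-1)^N})},
\end{align*}
respectively. We denote the second operator by $M(s,\rho,\pi)$. It is an Euler product for $\Re(s) \gg 0$, so it depends only on the isomorphism class of $\pi$. We also use it for subrepresentations $\pi$ of representations induced from cuspidal data. A local operator never has a zero, since one of its matrix coefficients is a non-zero constant.

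\begin{itemize}
\item[(E1)] The operators in the constant term of a cuspidal Eisenstein series are products of these rank one operators, and they account for all of its singularities. The rank one operators are holomorphic and invertible on $\Re(s)=0$. A pole at a real $s>0$ is simple, it requires $\rho \cong \rho'$ (resp. $\rho \cong \rho^*$), and the residue of the Eisenstein series is square integrable \cite[IV.1, IV.3]{MW}.
\item[(E2)] An automorphic form is determined by the cuspidal components of its constant terms. It is square integrable if their exponents are strictly negative. The space of automorphic forms is a direct sum over cuspidal supports \cite[I.3, I.4.11, III.3]{MW}.
\item[(E3)] Every automorphic form is a sum of derivatives of cuspidal Eisenstein series, multiplied beforehand by polynomials that make them holomorphic \cite[Appendix~II]{MW}.
\end{itemize}

Suppose that the cuspidal data are tempered everywhere and the exponent is dominant. Then a non-zero square integrable quotient of the induced representation is semisimple. By (L1), it is the tensor product of the local Langlands quotients.

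\subsection{Poles at the largest exponent}

\begin{lemma}\label{poles}
\begin{itemize}
\item[(i)] Let $\pi_v$ be irreducible, unitary and not tempered. Let $\delta\nu^a$, with $\delta$ a discrete series over $E_w$, be a factor of largest exponent $a>0$ in its standard module. Let $\rho_v$ be tempered. Then the local operator on $\rho_v\nu^s \rtimes \pi_v$ has a pole at $s=a$ of order at least the multiplicity of $\delta$ as a factor of $\rho_w$.
\item[(ii)] Let $\pi'$ be cuspidal and tempered everywhere, and let $\rho,\rho_1,\ldots,\rho_e$ be conjugate self-dual cuspidal representations. Let $\cL$ be the Langlands quotient of $\rho_1\nu^{a_1} \times \cdots \times \rho_e\nu^{a_e} \rtimes \pi'$, where $a = a_1 \geq \cdots \geq a_e>0$. Then $M(s,\rho,\cL)$ has the same order at $s=a$ as
\begin{equation*}
   c(s,\rho,\pi') \prod_i c(s+a_i,\rho,\rho_i) \prod_{a_i<a} c(s-a_i,\rho,\rho_i).
\end{equation*}
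\end{itemize}
\end{lemma}
\begin{proof}
Precompose the local operator with the surjection induced by the long operator of the standard module of $\pi_v$, or of $\cL_v$. The result is the long operator for the enlarged inducing data. We factor it as $J'(s)J''(s)$, where $J''(s)$ interchanges $\rho_v\nu^s$ with the blocks of exponent $a$; at a split place it does so at both ends of the Levi subgroup. The operator $J'(s)$ involves only roots that are positive on the exponent at $s=a$. So it is holomorphic there, and $J'(a) \neq 0$ by (L1).

The interchange of two discrete series of general linear groups with equal exponents is holomorphic and invertible if they are distinct. If they are isomorphic, it has a simple pole with invertible residue. Hence the leading coefficient of $J''(s)$ is invertible, and (i) follows. In (ii), the product over all places of the $J''(s)$ is holomorphic and invertible at $s=a$, by (E1). The remaining roots that involve $s$ contribute the displayed scalars.
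\end{proof}

\section{Base change and the Ramanujan Conjecture}\label{sec:ram}

\subsection{The global parameter}

\begin{proposition}\label{elliptic}
Let $\pi$ be a cuspidal representation of $\Un(W)(\A)$ that is unramified and generic at one split place. Then $\sigma_\pi = \Pi_1 \oplus \cdots \oplus \Pi_d$, where the $\Pi_i$ are irreducible, distinct, and conjugate self-dual of sign $(-1)^{N-1}$.
\end{proposition}
\begin{proof}
Write $\sigma_\pi = \bigoplus \Pi_i\nu^{t_i}$, with $\Pi_i$ irreducible and pure and $t_i$ real. The $t_i$ are symmetric about $0$, and $|t_i|<1/2$ by (L3). Take $i$ such that $t = t_i$ is maximal. By (P1), the scalar $c(s,\Pi_i,\pi)$ has a pole at $s=1+t$, whose order is the multiplicity of $\Pi_i\nu^t$ in $\sigma_\pi$. By (E1), this multiplicity is one, $\Pi_i \cong \Pi_i^*$, and the residual representation is unitary.

At almost every split place, the real exponents of the residual representation are $\pm(1+t)$ and the $t_j$. If $t>0$, the string in (L3) containing $1+t$ also contains $t-1$, which is not an exponent. Hence every $t_j$ is zero, and the argument applies to every $i$. A conjugate self-dual summand of multiplicity one inherits the sign of $\sigma_\pi$.
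\end{proof}

\subsection{Temperedness at every place}

\begin{proposition}\label{tempered}
Let $\pi$ be a cuspidal representation of $\Un(W)(\A)$ with $\sigma_\pi$ pure. Then every $\pi_v$ is tempered.
\end{proposition}
\begin{proof}
Suppose that $\pi_v$ is not tempered, and take $\delta\nu^a$ and $w$ as in Lemma~\ref{poles}(i). By (P1) and (P3), $\sigma_{\pi_v}$ is the semisimplification of a tempered parameter, so $a \in \frac{1}{2}\mathbb{Z}$.

Let $\rho \ncong \rho^*$ be unitary cuspidal. Then $M(s,\rho,\pi)$ is holomorphic at $s=a$. Since $2a \geq 1$, the only factor that can cancel the local pole is $L^S(s,\rho \otimes \tilde{\sigma}_\pi)$. Hence
\begin{equation}\label{forced}
   {\rm ord}_{s=a} L^S(s,\rho \otimes \tilde{\sigma}_\pi) \geq \text{ the multiplicity of } \delta \text{ in } \rho_w.
\end{equation}
Both sides are additive in $\rho$. So \eqref{forced} holds for every pure semisimple $\rho$ with no conjugate self-dual constituent.

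Choose a pure semisimple $\xi$ whose Weil-Deligne representation at $w$ has $\delta$ as a summand. One can take an unramified twist of the tensor product of a suitable Artin representation with a symmetric power of an elliptic curve having split multiplicative reduction at $w$. Choose also a non-isotrivial elliptic curve over $E$ with good supersingular reduction at $w$, and let $\eta_j$ be its $2j$-th symmetric power, normalized to be pure. The normalized Frobenius eigenvalues at $w$ are roots of unity. So the eigenvalue $1$ occurs in $\eta_j$ at least $\kappa j$ times, for some $\kappa>0$.

Let $u \neq \bar{u}$ be conjugate places, not above $v$, where all of these data and $\sigma_\pi$ are unramified. Twist $\xi$ by a character of finite order that is trivial at $w$, ramified at $u$ and unramified at $\bar{u}$. Then no constituent of $\xi \otimes \eta_j$ is conjugate self-dual. By \eqref{forced}, the $L$-function of
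\begin{equation*}
   \mathcal{F}_j = \xi \otimes \eta_j \otimes \tilde{\sigma}_\pi
\end{equation*}
vanishes at $s=a$ to order at least $\kappa j$. In particular $a=1/2$.

Let $C$ be an affine curve with function field $E$ on which all the data are lisse and the second elliptic curve is ordinary. Inertia at $u$ acts on $\mathcal{F}_j$ by a non-trivial scalar character. So the compactly supported cohomology of $\mathcal{F}_j$ on $C_{\overline{\mathbb{F}}_q}$ is concentrated in degree one. Its dimension is $O(j)$ by the Grothendieck-Ogg-Shafarevich formula, since the breaks of $\mathcal{F}_j$ are bounded. Write its Frobenius eigenvalues as $q^{1/2}\alpha$. Then $|\alpha| \leq 1$, and $\alpha=1$ occurs at least $\kappa j$ times. For $n \geq 1$,
\begin{equation*}
   \sum_\alpha \alpha^n = -q^{-n/2} \sum_{x \in C(\mathbb{F}_{q^n})} \tr({\rm Frob}_x \mid \mathcal{F}_j).
\end{equation*}
For fixed $n$ this is bounded in $j$, because the two Frobenius eigenvalues at an ordinary point are distinct.

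The real part of $1 + 2\sum_{n=1}^{B-1}(1-n/B)\alpha^n$ is non-negative on the closed unit disc, by positivity of the Fej\'er kernel, and it equals $B$ at $\alpha=1$. Summing over $\alpha$ gives $\kappa jB \leq O(j) + O_B(1)$, where the first implied constant does not depend on $B$. This is false for $B$ large and $j \to \infty$.
\end{proof}

\section{Descent in characteristic \texorpdfstring{$p$}{p}}\label{sec:des}

\subsection{Types} Consider a formal sum $\Psi = \bigoplus \rho_i[b_i]$, where the $\rho_i$ are distinct conjugate self-dual cuspidal representations of $\GL_{n_i}(\A_E)$ and $b_i \geq 1$. We call $r = \sum n_i$ its \emph{depth}. Let $\Psi^-$ be obtained by lowering every $b_i$ by one and discarding the terms with $b_i=0$. At a split place where the $\rho_i$ are unramified, let $I_w(\Psi)$ be the representation induced from the $r$ characters $\chi \circ \det_{\GL_{b_i}}$, where $\chi$ runs through the inducing characters of the $\rho_{i,w}$. It is irreducible and unitary.

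Let $G = \Un(V)$, with $\dim V = \sum n_ib_i$. A $G(\A)$-stable space $\cV$ of smooth functions on $[G]$ has \emph{type} $\Psi$ if, at almost every split place, it is a direct sum of copies of $I_w(\Psi)$. Its elements are then automorphic forms, since they generate admissible representations at one place \cite[\S~5]{BJ}.

\begin{lemma}\label{GLforms}
Let $\rho_1,\ldots,\rho_e$ be distinct unitary cuspidal representations and let $a_1 \geq \cdots \geq a_e$ be real. Eisenstein series embed $\rho_1\nu^{a_1} \times \cdots \times \rho_e\nu^{a_e}$ in the automorphic forms on a general linear group. Let $\cS$ be the image.
\begin{itemize}
\item[(i)] A form with this cuspidal support is determined by its cuspidal component for the given order. It lies in $\cS$ if that component has no polynomial factor.
\item[(ii)] The Whittaker coefficient is non-zero on $\cS$. A submodule of $\cS$ with a non-zero cuspidal component for the reverse order is all of $\cS$.
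\end{itemize}
\end{lemma}
\begin{proof}
By (E1), the Eisenstein series are holomorphic at this point. Multiplying a holomorphic family by a non-zero holomorphic function does not change the span of its derivatives. So (E3) and the functional equations show that every form with this support is a sum of derivatives of Eisenstein series for the given order. No permutation fixes the inducing data. The component for the given order is therefore the same sum of derivatives of the inducing sections, which proves the embedding and (i).

The Whittaker coefficient is a product of Jacquet integrals, divided by the finite values $L^S(1+a_i-a_j,\rho_i \otimes \tilde{\rho}_j)$, $i<j$. The component for the reverse order factors through the unique irreducible quotient of $\cS$. This proves (ii).
\end{proof}

\begin{lemma}\label{components}
Let $\cV$ have type $\Psi$, with all $b_i \leq 3$. Every non-zero cuspidal component of $\cV$ has, in some order, the form
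\begin{equation*}
   \bigotimes_{i \in I} \rho_i\nu^{-(b_i-1)/2} \otimes \pi_0,
\end{equation*}
with $b_i \geq 2$ for $i \in I$, with $\pi_0$ cuspidal, and with no polynomial factor. In particular, $\cV$ consists of square integrable forms and is semisimple.
\end{lemma}
\begin{proof}
Take a component with general linear blocks $\beta_j$ and last factor $\pi_0$. Comparing Satake parameters at split places gives
\begin{equation}\label{support}
   \sigma_{\pi_0} \oplus \bigoplus_j (\beta_j \oplus \beta_j^*) = \bigoplus_i \left( \rho_i\nu^{(b_i-1)/2} \oplus \rho_i\nu^{(b_i-3)/2} \oplus \cdots \oplus \rho_i\nu^{(1-b_i)/2} \right).
\end{equation}
The right hand side is multiplicity free. So the blocks are $\rho_i\nu^{a_i}$, for distinct $i$, with $a_i = \pm(b_i-1)/2 \neq 0$.

Consider the eigenvalue of the standard Hecke operator at $w$ on the induced representation, as a function of the $a_i$. Its gradient is proportional to
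\begin{equation*}
   \left( \tr({\rm Frob}_w \mid \rho_i\nu^{a_i}) - \tr({\rm Frob}_w \mid \rho_i\nu^{-a_i}) \right)_{i \in I}.
\end{equation*}
Each form in $\cV$ is a Hecke eigenvector at almost every split $w$. Hence the top degree part of its polynomial factor has zero derivative in all of these directions. They span, by linear independence of characters, so the polynomial is constant.

By Lemma~\ref{GLforms}(i), the component remains non-zero when the blocks are put in order of decreasing exponent. By the geometric lemma, every character in the Borel Jacquet module of $I_w(\Psi)$ begins with one of the real exponents $(1-b_i)/2 \leq 0$. So the largest $a_i$ is negative. The last assertion follows from (E2).
\end{proof}

\subsection{Fourier coefficients} Let $A = \End_E(V)$, with adjoint involution $x \mapsto x^\dagger$, and let $\mathfrak{g} = \{ x : x^\dagger = -x \}$. This is an $F$-form of $A$. For a $\dagger$-stable nilpotent subalgebra $J$, put $U(J) = (1+J) \cap G$. Choose $\vartheta \in E$ with $\vartheta + \bar{\vartheta} = 1$. The map
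\begin{equation*}
   x \mapsto (1+\vartheta x)(1-\bar{\vartheta}x)^{-1}
\end{equation*}
sends $J \cap \mathfrak{g}$ to $U(J)$ and is congruent to $1+x$ modulo $J^2$. Hence, in every characteristic, $U(J)/U(J')$ is the vector group $(J \cap \mathfrak{g})/(J' \cap \mathfrak{g})$ whenever $J'$ is $\dagger$-stable and $J^2 \subset J' \subset J$.

If $f \in \mathfrak{g}$ and $\tr(fJ^2)=0$, then $\psi_f(u) = \psi(\tr f(u-1))$ is a character of $[U(J)]$. We set
\begin{equation*}
   \varphi^J(g) = \int_{[U(J)]} \varphi(ug)\psi_f(u)^{-1} \, du.
\end{equation*}

\begin{lemma}\label{exchange}
Let $J \subset J^-, J^+$ be such algebras, with $(J^-+J^+)^2 \subset J$ and $\tr(f(J^\pm)^2)=0$. Let $\cV$ be a $G(\A)$-stable space of automorphic forms. Assume that:
\begin{itemize}
\item[(a)] the pairing $\tr(f[x,y])$ on $J^-/J \times J^+/J$ has trivial left kernel;
\item[(b)] every character of $[U(J^+)]$ that agrees with $\psi_f$ on $U(J)(\A)$, and gives a non-zero coefficient on $\cV$, is conjugate to $\psi_f$ under $U(J^-)(F)$.
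\end{itemize}
Both hold if the pairing is perfect. Let $M$ be an $F$-subgroup that fixes $f$ and normalizes the three algebras. Then the spaces of restrictions to $M(\A)$ of the $\varphi^{J^-}$ and of the $\varphi^{J^+}$, for $\varphi \in \cV$, agree up to multiplication by the modulus $\delta$ of $M(\A)$ on $U(J^-)/U(J)$.
\end{lemma}
\begin{proof}
Let $Q^\pm = U(J^\pm)/U(J)$. The value of $\psi_f$ on a commutator is given by the pairing. By (a), this embeds $Q^-(\A)$ as a closed subgroup of the dual of $Q^+(\A)$. Fourier expansion along $[Q^+]$ and (b) give $\varphi^J(g) = \sum_{\gamma \in Q^-(F)} \varphi^{J^+}(\gamma g)$. Integrating over $[Q^-]$, we obtain for $g \in M(\A)$
\begin{equation*}
   \varphi^{J^-}(g) = \delta(g) \int_{Q^-(\A)} \varphi^{J^+}(gx)\psi_f(x)^{-1} \, dx.
\end{equation*}
Translating $\varphi$ by $y \in U(J^+)(\A)$ multiplies the integrand by $\psi_f(y)$ and by the character of $x$ defined by $y$. Since $\varphi$ is smooth, the integrand is thus compactly supported and locally constant, uniformly in $g$. The integral is a finite sum of translates, which gives one inclusion. A suitable finite combination of translates by elements $y$ cuts the integrand down to an arbitrarily small neighborhood of $1$, which gives the other.
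\end{proof}

There is also a local form of the lemma. If the pairing is perfect, the Stone-von Neumann theorem shows that the twisted Jacquet modules of a smooth representation for $U(J^-)$ and for $U(J^+)$ are isomorphic, up to a positive character of $M$.

\subsection{The descent} Let $r$ be odd. Let $V_0$ be a hermitian space that is a sum of lines $V_0[j]$, $j = 1-r, 3-r, \ldots, r-1$, with $V_0[i] \perp V_0[j]$ unless $i+j=0$. Let $f_0$ be a regular nilpotent skew-adjoint operator of degree $-2$ on $V_0$. We write $V_0^-$ for the same data with the form negated.

Suppose that $V = V_0 \perp V'$. Give $V'$ degree $0$, and take $J = A_{>1}$ and $f=f_0$. The \emph{descent} $D\cV$ is the space of restrictions of the $\varphi^J$, $\varphi \in \cV$, to $[\Un(V')]$. We write $D^-$ for the descent defined by $V_0^-$.

We shall use gradings of $V$ whose degrees are affine functions of a real parameter $t$, and algebras
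\begin{equation*}
   J_t = A^t_{>1} + \mathfrak{n},
\end{equation*}
where $\mathfrak{n}$ is a fixed algebra of positive degree. In each case, the homogeneous pieces of $A$ whose degree does not depend on $t$ have even degree. Thus $A^t_1 = A_1^- \oplus A_1^+$, according to the sign of the slope of the degree. The algebra $J_t$ jumps at finitely many values of $t$. At a jump we take $J = J_t$ and $J^\pm = J_{t \pm \varepsilon} = J_t + A_1^\pm$, so that $(J^-+J^+)^2 \subset J$.

\begin{lemma}\label{type}
If $\cV$ has type $\Psi$ of depth $r$, then $D\cV$ has type $\Psi^-$.
\end{lemma}
\begin{proof}
We compute the twisted Jacquet module of $I_w(\Psi)$. The group at $w$ is a general linear group, so we may give $V_0[j]$ degree $j+t$ and $V'$ degree $0$, for $0 \leq t \leq r-\frac{1}{2}$, with $\mathfrak{n}=0$. At a jump, ${\rm Hom}(V',V_0[j])$ enters and ${\rm Hom}(V_0[j-2],V')$ leaves, and these are perfectly paired by $f_0$.

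The last group and character define the functor $(\Phi^-)^{r-1}$ of \cite{BZ77}, for the transposed mirabolic subgroup. By the Leibniz rule, the highest derivative of $I_w(\Psi)$ has order $r$ and is a twist of $I_w(\Psi^-)$ by a real power of $\nu$. So the Jacquet module is $I_w(\Psi^-)\nu^c$, with $c$ real, and $D\cV$ is a sum of copies of it. If $D\cV \neq 0$, the twist is trivial, because the center of $\Un(V')$ has compact automorphic quotient.
\end{proof}

The space $V_0 \perp V_0^-$ is $V_0 \otimes (\ell_+ \oplus \ell_-)$, where $\ell_\pm$ are isotropic lines spanning a hyperbolic plane. When $V = V_0 \perp V_0^- \perp V''$, we let $\Wh(\cV)$ be the space of functions on $[\Un(V'')]$ obtained from $\CT_X(\cV)$, $X = V_0 \otimes \ell_+$, by taking the Whittaker coefficient on $\GL(X)$.

\begin{proposition}\label{descent}
Let $\cV$ have a type of depth $r$.
\begin{itemize}
\item[(i)] If $V = V_0 \perp V_0^- \perp V''$, then $D^-D\cV = \Wh(\cV)$.
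\item[(ii)] If $V = V_0 \perp V'$ and $V' = X \oplus V'' \oplus X^\vee$, then $\CT_X(D\cV) = \nu^c \, (1 \otimes D)\CT_X(\cV)$ for a real $c$. On the right, $D$ is applied to the factor $\Un(V_0 \perp V'')$.
\end{itemize}
\end{proposition}
\begin{proof}
We use three families of gradings, in each of which $V''$ has degree $0$. In (i), put $V' = V_0^- \perp V''$ and let $f_0^-$ be the copy of $f_0$ on $V_0^-$.
\begin{itemize}
\item[I.] For $0<t \leq 1$, give $V_0[j]$ degree $j$ and $V_0^-[j]$ degree $tj$. Take $\mathfrak{n} = \End(V')_{>0}$ and $f = f_0+f_0^-$.
\item[II.] For $t \geq 0$, give $V_0[j] \otimes \ell_\pm$ degree $j \pm t$. Take $\mathfrak{n}=0$ and $f = f_0+f_0^-$.
\item[III.] For $t>0$, give $V_0[j]$ degree $j$, $X$ degree $t$ and $X^\vee$ degree $-t$. Take $\mathfrak{n} = \End(V')_{>0}$ and $f=f_0$.
\end{itemize}
In each family $\tr(fJ_t^2)=0$, by counting degrees and because $f_0\mathfrak{n} = \mathfrak{n}f_0 = 0$. Family~I begins with the coefficient defining $D^-D$, and it ends where Family~II begins. For large $t$, Family~II gives the coefficient defining $\Wh$. Family~III goes from $\CT_X \circ D$ to $(1 \otimes D) \circ \CT_X$. We take $M = \Un(V'')$ in I and II, where $\delta=1$, and $M = \GL(X) \times \Un(V'')$ in III. It remains to check the hypotheses of Lemma~\ref{exchange} at each jump.

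In Family~I, the jumps have $t<1$. The spaces $J^\pm/J$ lie in ${\rm Hom}(V',V_0) \oplus {\rm Hom}(V_0,V')$, and only $f_0$ contributes to the pairing. The centralizer of $f_0$ in these blocks is the sum of ${\rm Hom}(V',V_0[1-r])$ and its adjoint, and has degrees $\leq 0$. So the pairing is perfect.

In Families~II and III, $f$ has degree $-2$ for every $t$. An element $x \in A_1^-$ of the left kernel commutes with $f$. At $t=0$, the degrees of $x$ exceed $1$, while the centralizer of $f$ has degrees $\leq 0$. Thus $x=0$, which is (a).

For (b), write $V = V_1 \oplus V_2$, where $V_2 = V''$ in II and $V_2 = V'$ in III, and $V_1 = V_2^\perp$. Then $f$ is zero on $V_2$, and $V_1$ is free over $E[f]/(f^r)$. The characters in (b) are the $\psi_{f+f'}$, where $f' \in \mathfrak{g}$ has degree $-1$, negative slopes, and no component in $\End(V_2)$.

Suppose that the coefficient for $\psi_{f+f'}$ is non-zero on $\cV$. Then $I_w(\Psi)$ has a non-zero functional equivariant for this character. Now $I_w(\Psi)$ is induced from a character of a parabolic subgroup with $r$ blocks. By \cite[6.9, 6.15]{BZ76}, the character $\psi_{f+f'}$ is trivial on the stabilizer of some point of the flag variety. This means that $f+f'+(J^+)^\perp$ meets, over $E_w$, the nilradical of a parabolic subalgebra with $r$ blocks. So it contains an element $y$ with $y^r=0$. The space $(J^+)^\perp$ consists of terms of degree $>-1$ and terms of degree $-1$ and positive slope. The part of $y^r$ of degree $1-2r$ and negative slope therefore gives
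\begin{equation*}
   \sum_{i=0}^{r-1} f^if'f^{r-1-i} = 0.
\end{equation*}
This equation says that each block $V_i \to V_j$ of $f'$ defines an extension of modules over $E[f]/(f^r)$. One of the two modules is free, and free modules over this ring are projective and injective. So the extensions split, that is, $f' = [f,x]$ for some $x \in A$. We may take $x \in A_1^-$. It is then unique, so it lies in $\mathfrak{g}$. Hence $\psi_{f+f'}$ is conjugate to $\psi_f$ under $U(J^-)(F)$.
\end{proof}

\section{Periods and residual representations}\label{sec:res}

In this section $N \geq 2$, and $\pi$ is a cuspidal representation of $\Un(W)(\A)$ with $\sigma_\pi = \Pi_1 \oplus \cdots \oplus \Pi_d$ as in Proposition~\ref{elliptic}. It is tempered everywhere. We write $\Pi = \Pi_1 \times \cdots \times \Pi_d$, $\Pi_I$ for a partial product, and $\Pi[b] = \bigoplus \Pi_i[b]$. Fix a decomposition $W = W' \perp Ee$ and put
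\begin{equation*}
   m = N-1, \qquad r = m+N = 2m+1.
\end{equation*}
We take $V_0 = X_0 \oplus Ee \oplus X_0^\vee$, with $X_0$ isotropic of dimension $m$, graded so that $X_0$ is the part of positive degree. Thus $V_0 \perp W' = X_0 \oplus W \oplus X_0^\vee$.

\subsection{A non-zero period} We call a cuspidal representation $\pi'$ of $\Un(W')(\A)$ a \emph{partner} of $\pi$ if $\sigma_{\pi'}$ is irreducible and the period $\int_{[\Un(W')]} \varphi \, \overline{\varphi'}$ is non-zero on $\pi \times \pi'$.

\begin{lemma}\label{partner}
The representation $\pi$ has a partner.
\end{lemma}
\begin{proof}
Take a split place $u$. Since $\pi_u$ is generic, its restriction to $\GL_m(F_u)$ contains the Gelfand-Graev representation. So it has a non-zero vector $\varphi_u$ in a supercuspidal Bernstein component of $\GL_m(F_u)$. By weak approximation at $u$, some form $\varphi = \varphi_u \otimes \varphi^u$ in $\pi$ has $\varphi(1) \neq 0$. Its restriction to $[\Un(W')]$ is a non-zero cusp form whose constituents are supercuspidal at $u$. Any of them is a partner, by (P3).
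\end{proof}

Fix a partner $\pi'$, and let $\tau = \sigma_{\pi'}$. This is a cuspidal representation of $\GL_m(\A_E)$ of sign $(-1)^N$. In particular, it is distinct from the $\Pi_i$. By Proposition~\ref{tempered}, $\pi'$ is tempered everywhere. Let $\cR(\pi)$ be the space of residues at $s=1/2$ of the Eisenstein series $\mathcal{E}(f,s)$ induced from $\tau\nu^s \otimes \pi$ to $\Un(V_0 \perp W')$.

\begin{proposition}\label{period}
The space $\cR(\pi)$ is non-zero and irreducible, of type $\tau[2] \oplus \Pi[1]$, and $D\cR(\pi)$ is not orthogonal to $\pi'$. Moreover
\begin{equation}\label{central}
   L(1/2,\tau \otimes \tilde{\Pi}_i) \neq 0, \quad 1 \leq i \leq d.
\end{equation}
\end{proposition}
\begin{proof}
Let $G = \Un(V_0 \perp W')$, and let $H$ be the stabilizer of $e$. Let $P$ be the stabilizer of $X_0$ in $G$, and $Q = P \cap H$. On $Q$ we have $\delta_P^{1/2} = \nu^{1/2}\delta_Q^{1/2}$. Since $c(t,\tau,\pi')$ has a pole at $t=1$, the Eisenstein series $\mathcal{E}'(t)$ on $H$ induced from $\tau\nu^t \otimes \pi'$ have a non-zero space of residues $\cR'$ there. It has type $\tau[3]$. We write $\langle \, , \rangle$ for the hermitian pairing over $[H]$.

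\emph{Truncation.} Fix an adelic lattice $\Lambda$ in $V_0 \perp W'$ that is the sum of its intersections with $e^\perp$ and $Ee$. Let ${\rm ht}(g)$ be the degree of the subbundle defined by $X_0$ in the vector bundle $g\Lambda$. Let $\varphi$ be $\mathcal{E}(f,s)$ or an element of $\cR(\pi)$. Its only non-zero proper standard constant term is $\varphi_P$. So, for $T$ large, the truncation
\begin{equation*}
   \varphi^T(g) = \varphi(g) - \sum_{\gamma \in P(F) \backslash G(F)} (\varphi_P 1_{{\rm ht}>T})(\gamma g)
\end{equation*}
is supported in a compact set independent of $s$ \cite[I.2]{MW}. Cusp forms on $\GL_m$ have compact support modulo the center. A non-zero term of the sum therefore corresponds to a subbundle all of whose slopes are at least $T/m - O(1)$. If $g \in H(\A)$ and $T$ is large, this subbundle has no non-zero map to the fixed line bundle defined by $Ee$. Then $\gamma^{-1}X_0 \subset e^\perp$, and Witt's theorem gives $\gamma \in P(F)H(F)$. Thus, on $H(\A)$,
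\begin{equation}\label{tail}
   \varphi(h) = \varphi^T(h) + \sum_{\gamma \in Q(F) \backslash H(F)} (\varphi_P 1_{{\rm ht}>T})(\gamma h).
\end{equation}

\emph{The period of the residues.} Let $\zeta \in \cR'$. Then $\zeta_Q \in \tau\nu^{-1} \rtimes \pi'$, and $\zeta = \zeta_Q$ on the support of $\varphi_P1_{{\rm ht}>T}$ for large $T$. By \eqref{tail}, for $0<s<1/2$ we have the absolutely convergent expression
\begin{equation}\label{GJR}
   \langle \mathcal{E}(f,s),\zeta \rangle = \langle \mathcal{E}(f,s)^T,\zeta \rangle + \sum_{j>T} a_j q^{j(s-1/2)} + \sum_{j>T} b_j(s) q^{-j(s+1/2)}.
\end{equation}
Here $a_j$ comes from the section $f$ and $b_j(s)$ from $M(s,\tau,\pi)f$, and both are periodic in $j$. The mean of $a_j$ is a positive multiple of $\int_{Q(\A) \backslash H(\A)} (f(h),\zeta_Q(h)) \, dh$, at $s=1/2$, where $(\, ,)$ is the product of the inner product on $\tau$ and the period on $\pi \times \pi'$. This integral is non-zero for suitable $f$ and $\zeta$: make the integrand non-zero at $h=1$, and take $f$ of small support at a large finite set of places.

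We claim that the left hand side of \eqref{GJR} vanishes. Otherwise, at almost every split $w$, the representation $I_w(\tau[3])$ is a quotient of the restriction to $\GL_{3m}$ of $\rho = \tau_w\nu^s \times \pi_w \times \tau_w\nu^{-s}$. This restriction has a filtration with quotients $\nu^{1/2}\rho^{(j+1)} \times \Gamma_j$, $0 \leq j \leq 3m$, where $\Gamma_j$ is the Gelfand-Graev representation of $\GL_j$ \cite{BZ77}. For $j<3m$, the cuspidal support of an irreducible quotient contains a character of real exponent $1/2$ or $1/2 \pm s$. For $j=3m$, an irreducible quotient is generic. But $I_w(\tau[3])$ has integral exponents and is not generic. This proves the claim.

Multiply \eqref{GJR} by $s-1/2$ and let $s \to 1/2$. The middle term has a non-zero limit. The sum of the other two tends to the absolutely convergent integral $\langle \varphi,\zeta \rangle$, where $\varphi$ is the residue of $\mathcal{E}(f,s)$. Hence $\langle \varphi,\zeta \rangle \neq 0$. In particular $\cR(\pi) \neq 0$, so it is the Langlands quotient and has the stated type. The local operators are holomorphic at $s=1/2$, so $c(s,\tau,\pi)$ has a pole there. This gives \eqref{central}.

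\emph{The descent.} The restriction of $\varphi_P$ to $H(\A)$ lies in the representation induced from $\tau \otimes \pi|_{\Un(W')(\A)}$. Take a split $w$ where everything is unramified. The Satake parameters of $\GL_{3m}$ that contain two copies of that of $\tau_w$ form a Zariski closed set, which does not contain the parameter of $I_w(\tau[3])$. So there is a spherical Hecke operator of $H(F_v)$ that kills $\varphi_P|_{H(\A)}$ and is non-zero on $I_w(\tau[3])$. Applying it to $\varphi$, we may assume that $\varphi_P$ vanishes on $H(\A)$, and still $\langle \varphi,\zeta \rangle \neq 0$.

By \eqref{tail}, $\varphi$ now has compact support on $[H]$. So $\langle \varphi,\mathcal{E}'(t) \rangle$ is non-zero for some section and some large $t$. We unfold $\mathcal{E}'(t)$ and translate $\varphi$ by an element of $H(\A)$. We find $\varphi_1 \in \tau$, $\varphi' \in \pi'$ and an integer $j$ with
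\begin{equation*}
   \int_{\GL_m(E) \backslash \GL_m(\A_E)^j} \int_{[\Un(W')]} \varphi_Q(ah) \, \overline{\varphi_1(a)\varphi'(h)} \, dh \, da \neq 0,
\end{equation*}
where the superscript means $|\det a| = q^j$. The quotient of the unipotent radicals of $P$ and $Q$ is ${\rm Hom}(Ee,X_0)$. Expand $\varphi_Q$ along it. The constant term is zero, and the non-trivial characters form one orbit under $\GL_m(E)$, with mirabolic stabilizer. We unfold this sum, and then the Whittaker expansion of $\varphi_1$. With $U_m$ the maximal unipotent subgroup of $\GL_m$ and $W_1$ the Whittaker function of $\varphi_1$, we obtain
\begin{equation*}
   \int_{U_m(\A_E) \backslash \GL_m(\A_E)^j} \overline{W_1(a)} \int_{[\Un(W')]} \varphi^J(ha) \, \overline{\varphi'(h)} \, dh \, da \neq 0,
\end{equation*}
where $\varphi^J$ is the coefficient defining $D$. The unfolding is absolutely convergent. Indeed, in Iwasawa coordinates, $W_1$ bounds the ratios $|a_i/a_{i+1}|$, the non-trivial character bounds $|a_m|$, and $|\det a|$ is fixed. So the inner integral is non-zero for some $a$, as required.
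\end{proof}

\subsection{A higher residue} Let $\cS$ be the space of Lemma~\ref{GLforms} for
\begin{equation*}
   \Pi_d\nu^{-1} \times \cdots \times \Pi_1\nu^{-1} \times \tau\nu^{-3/2}
\end{equation*}
on $\GL_r$. By \eqref{central}, its cuspidal component for the reverse order is non-zero.

\begin{proposition}\label{higher}
There is a space $\cY$ of type $\tau[4] \oplus \Pi[3]$ on $\Un(V_0 \perp V_0^- \perp V_0 \perp W')$ with the following properties.
\begin{itemize}
\item[(i)] For $X$ isotropic of dimension $r$, the projection of $\CT_X(\cY)$ to the cuspidal support of $\cS$ is $\cS \otimes \cR(\pi)$.
\item[(ii)] $D^-D\cY = \cR(\pi)$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the Eisenstein series induced from
\begin{equation*}
   \tau\nu^{s_0} \otimes \Pi_1\nu^{s_1} \otimes \cdots \otimes \Pi_d\nu^{s_d} \otimes \tau\nu^t \otimes \pi
\end{equation*}
near the dominant point $(3/2,1,\ldots,1,1/2)$. The rank one operators for $s_i-s_j$, $1 \leq i<j$, are holomorphic and invertible. For all other roots the local operators are holomorphic. Among their scalars, those for $s_0-t$, $s_1,\ldots,s_d$ and $t$ have simple poles. The rest are finite and non-zero, by (P1) and \eqref{central}. So the product of the Eisenstein series with
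\begin{equation*}
   (s_0-t-1)(t-1/2)\prod_{i=1}^d (s_i-1)
\end{equation*}
is holomorphic. Let $\cY$ be the space of its values at our point.

A Weyl group element contributes to the constant term only if it inverts all $d+2$ singular roots. It then changes the sign of every exponent, so $\cY$ is square integrable. Different elements give different cuspidal data, and the long element does contribute, by (L1). Hence $\cY$ is the Langlands quotient, and it has the stated type.

The constant term along the stabilizer of $X$ is a sum of Eisenstein series on the Levi subgroup \cite[II.1.7]{MW}. Exactly one of them has the cuspidal support of $\cS$ on $\GL(X)$. Its inducing section is the image of $f$ under the operator that inverts the roots in the unipotent radical. This operator carries the poles along $s_0-t=1$ and $s_i=1$, and the Eisenstein series on $\Un(V_0 \perp W')$ carries the pole along $t=1/2$. So the projection in (i) is a submodule of $\cS \otimes \cR(\pi)$, necessarily of the form $\cS' \otimes \cR(\pi)$. Since the long element contributes, $\cS'$ has a non-zero component for the reverse order. Lemma~\ref{GLforms}(ii) gives $\cS'=\cS$.

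By Proposition~\ref{descent}(i) and Lemma~\ref{type}, the space $D^-D\cY = \Wh(\cY)$ has type $\tau[2] \oplus \Pi[1]$. The part of $\CT_X(\cY)$ found in (i) contributes exactly $\cR(\pi)$ to it. Every other part has a block $\Pi_i\nu^{-1}$ or $\tau\nu^{-3/2}$ in its cuspidal support on $\Un(V_0 \perp W')$. By Lemma~\ref{components} and (E2), these parts contribute nothing.
\end{proof}

\subsection{Uniqueness of a Langlands quotient} Let $\cL$ be the Langlands quotient of $\tau\nu \times \Pi\nu^{1/2} \rtimes \pi'$. It is a representation of $\Un(V_0^- \perp V_0 \perp W')(\A)$.

\begin{proposition}\label{unique}
Assume that $\pi'$ has multiplicity one in the cusp forms. Then at most one space of automorphic forms is isomorphic to $\cL$.
\end{proposition}
\begin{proof}
Such a space has type $\tau[3] \oplus \Pi[2]$. Consider one of its non-zero cuspidal components, as in Lemma~\ref{components}, with last factor $\pi_0$. By Lemma~\ref{GLforms}(i), we may put the blocks in order of decreasing exponent. Let $I$ be the set of $i$ such that $\Pi_i\nu^{-1/2}$ is a block, and let $I'$ be its complement.

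\emph{The block $\tau\nu^{-1}$ occurs.} Otherwise $\cL \subset \Pi_I\nu^{-1/2} \rtimes \pi_0$. Lemma~\ref{poles}(ii) and \eqref{central} show that $M(s,\tau,\cL)$ has a pole at $s=1$, coming from $c(s,\tau,\pi')$. This operator is the restriction of a composite of $M(s,\tau,\pi_0)$ with operators for general linear groups at $s \pm 1/2$. The latter are holomorphic at $s=1$. So $M(s,\tau,\pi_0)$ has a pole at $s=1$, and the corresponding residual representation is unitary. By \eqref{support}, at almost every split place it has the real exponent $1$ with multiplicity $2m$, and the exponent $0$ with multiplicity $m$. This contradicts (L3), since a string that contains $1$ contains $0$.

\emph{Identification of $\pi_0$.} We now have
\begin{equation}\label{embedding}
   \cL \subset \Pi_I\nu^{-1/2} \times \tau\nu^{-1} \rtimes \pi_0.
\end{equation}
Fix any place $v$, and let $\lambda_0$ be the exponent of the standard module $\Pi_{I',v}\nu^{1/2} \rtimes \pi'_v$. Embed $\pi_{0,v}$ in the target of its long operator, and apply (L2) to \eqref{embedding}. Comparing the coefficients of the simple roots of the group of $\pi_0$, we obtain $\lambda(\pi_{0,v}) \leq \lambda_0$. In particular, the entries of $\lambda(\pi_{0,v})$ have absolute value at most $1/2$.

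Therefore, inducing $\tau_v\nu \otimes \Pi_{I,v}\nu^{1/2}$ together with the standard module of $\pi_{0,v}$ gives a standard module, of exponent $\leq \lambda(\cL_v)$. It has $\cL_v$ as a constituent. By (L1), it is the standard module of $\cL_v$. Uniqueness of Langlands data shows that $\pi_0$ is isomorphic to the Langlands quotient of $\Pi_{I'}\nu^{1/2} \rtimes \pi'$.

\emph{The set $I'$ is empty.} Suppose that $j \in I'$, and apply Lemma~\ref{poles}(ii) to $M(s,\Pi_j,\pi_0)$ at $s=1/2$. The scalar $c(s,\Pi_j,\pi')$ has a pole, by the sign of $\Pi_j$ and the complex conjugate of \eqref{central}. The scalar $c(s+1/2,\Pi_j,\Pi_j)$ also has a pole, and the others are finite and non-zero. So $M(s,\Pi_j,\pi_0)$ has a double pole. Since $\pi_0$ is cuspidal, this contradicts (E1).

Thus $\pi_0 \cong \pi'$, and $\pi_0 = \pi'$ by hypothesis. By (E2) and Lemma~\ref{GLforms}(i), a homomorphism from $\cL$ to the automorphic forms is then determined by a single cuspidal component, which is a homomorphism
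\begin{equation*}
   \cL \rightarrow \Pi\nu^{-1/2} \times \tau\nu^{-1} \rtimes \pi'.
\end{equation*}
At every place, $\cL_v$ occurs once as a constituent of the target, by (L1). So these homomorphisms form a space of dimension at most one.
\end{proof}

\section{Riemann Hypothesis and multiplicity one}\label{sec:main}

We now state and prove our two main results. Every globally generic representation satisfies condition (a) below. Thus the first theorem extends Theorems~6.1, 7.1 and 7.5 of \cite{Lom}.

\begin{theorem}\label{main}
Let $W$ be any hermitian space over $E$, and let $\pi$ be a cuspidal representation of $\Un(W)(\A)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\pi_v$ is unramified and generic at one split place;
\item[(b)] $\sigma_\pi = \Pi_1 \oplus \cdots \oplus \Pi_d$, with the $\Pi_i$ irreducible, distinct and conjugate self-dual;
\item[(c)] $\pi_v$ is tempered at every place;
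\item[(d)] for every unitary Hecke character $\chi$ of $E$, the zeros of $L(s,\pi \times \chi)$ lie on $\Re(s)=1/2$.
\end{itemize}
When they hold, the component of $\Pi_1 \boxplus \cdots \boxplus \Pi_d$ at every place $v$ is ${\rm BC}(\pi_v)$.

Furthermore, let each of $\pi_1$, $\pi_2$ be a unitary cuspidal representation of a unitary group or of a general linear group over $E$. Then:
\begin{itemize}
\item[(i)] {\rm (Rationality).} $L(s,\pi_1 \times \pi_2)$ is a rational function of $q^{-s}$.
\item[(ii)] {\rm (Functional equation).} $L(s,\pi_1 \times \pi_2) = \varepsilon(s,\pi_1 \times \pi_2)L(1-s,\tilde{\pi}_1 \times \tilde{\pi}_2)$.
\item[(iii)] {\rm (Riemann Hypothesis).} If each $\pi_i$ that lives on a unitary group satisfies {\rm (a)}, the zeros of $L(s,\pi_1 \times \pi_2)$ lie on $\Re(s)=1/2$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{main}} For a general linear group, put $\sigma_{\pi_i} = \pi_i$. By (P2), the functions $L(s,\pi_1 \times \pi_2)$ and $L(s,\sigma_{\pi_1} \otimes \sigma_{\pi_2})$ differ in finitely many factors. This gives (i). Their $\gamma$-factors agree at every place, by (P3), since $\gamma$-factors depend only on semisimplifications. Together with the duality in Proposition~\ref{completion}, this gives (ii).

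Propositions~\ref{elliptic} and \ref{tempered} give (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Tempered representations of general linear groups are generic, so (c) $\Rightarrow$ (a). Under these conditions, $\phi_{\pi_v}$ and the local parameter of $\Pi_1 \boxplus \cdots \boxplus \Pi_d$ are both tempered and have the same semisimplification. So they are equal. In the situation of (iii) we thus have $L(s,\pi_1 \times \pi_2) = L(s,\sigma_{\pi_1} \otimes \sigma_{\pi_2})$, and (P1) applies. In particular, (a) $\Rightarrow$ (d).

Finally, assume (d), and write $\sigma_\pi = \bigoplus \Pi_i\nu^{t_i}$ with $\Pi_i$ pure and $t_i$ real. Take $\chi$ highly ramified at a non-empty finite set of places containing all the ramified ones. All local factors at these places are then $1$, and
\begin{equation*}
   L(s,\pi \times \chi) = \prod_i L(s+t_i,\Pi_i \otimes \chi).
\end{equation*}
By the Grothendieck-Ogg-Shafarevich formula, each factor is a non-constant polynomial in $q^{-s}$. Its zeros lie on $\Re(s) = 1/2-t_i$. Hence every $t_i$ is zero, and Proposition~\ref{tempered} gives (c). \qed

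\subsection{Multiplicity one}

\begin{theorem}\label{multone}
Let $W$ be any hermitian space over $E$. Let $\pi$ be a cuspidal representation of $\Un(W)(\A)$ satisfying the equivalent conditions of Theorem~\ref{main}. Then $\pi$ is the only space of automorphic forms on $\Un(W)$ isomorphic to $\pi$.
\end{theorem}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Every space of automorphic forms isomorphic to $\pi$ has type $\Pi[1]$, so it is cuspidal by Lemma~\ref{components}. Choose a partner $\pi'$ of $\pi$ by Lemma~\ref{partner}. It has multiplicity one by induction. We first show that the space $\pi$ is determined by $\Pi$ and $\pi'$.

Let $\cY$ be as in Proposition~\ref{higher}. The space $D\cY$ has type $\tau[3] \oplus \Pi[2]$, so it is semisimple by Lemma~\ref{components}. Let $X$ be a maximal isotropic subspace of the summand $V_0^- \perp V_0$ of $V_0^- \perp V_0 \perp W'$. By Propositions~\ref{descent}(ii) and \ref{higher}(i), the space $\CT_X(D\cY)$ projects onto $\cS\nu^c \otimes D\cR(\pi)$. By Proposition~\ref{period}, the second factor is not orthogonal to $\pi'$. Lemma~\ref{components} then forces $c=1/2$.

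Since $\cS$ has a non-zero component for the reverse order, some irreducible $\cZ \subset D\cY$ has a non-zero cuspidal component of the form
\begin{equation*}
   \tau\nu^{-1} \otimes \Pi_1\nu^{-1/2} \otimes \cdots \otimes \Pi_d\nu^{-1/2} \otimes \pi'.
\end{equation*}
By (L1), $\cZ \cong \cL$. By Proposition~\ref{unique}, the space $\cZ$ depends only on $\Pi$ and $\pi'$.

Pair $\CT_X(\cZ)$ with the forms in $\pi'$. By Lemmas~\ref{GLforms} and \ref{components}, we obtain all of $\cS\nu^{1/2}$, on which the Whittaker coefficient is non-zero. So $\Wh(\cZ) \neq 0$. Proposition~\ref{descent}(i), with the roles of $V_0$ and $V_0^-$ interchanged, gives $DD^-\cZ \neq 0$. Consequently
\begin{equation*}
   0 \neq D^-\cZ \subset D^-D\cY = \cR(\pi).
\end{equation*}
As $\cR(\pi)$ is irreducible, we have $\cR(\pi) = D^-\cZ$. Finally, $\CT_{X_0}(\cR(\pi)) = \tau\nu^{-1/2} \otimes \pi$. So the space $\pi$ is indeed determined by $\Pi$ and $\pi'$.

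Now consider the vector space of homomorphisms from $\pi$ to the cusp forms. Those whose image has zero period against $\pi'$ form a proper subspace. The image of any other one has parameter $\sigma_\pi$ and partner $\pi'$, so it is $\pi$. Thus the complement of a proper subspace is contained in a line, and the vector space has dimension one.
\end{proof}

\end{document}
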